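\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathbf{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dH}{\dim_{\mathcal H}}
\newcommand{\dP}{\dim_{\mathrm{par}}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1.} }

\title[Partial regularity at every time]{Partial regularity at every time for fully nonlinear uniformly parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singular set of a viscosity solution of $\partial_tu+F(D^2u)=g$, where $F$ is uniformly elliptic and $g$ is H\"older continuous. If $DF$ is uniformly continuous, we show that at \emph{every} time this set has dimension at most $d-\eps$, where $\eps$ is the exponent of the \emph{elliptic} theory and does not depend on $g$. We then identify the optimal bound. For each $C^1$ operator, the supremum of the parabolic dimension of the singular set is exactly two more than the corresponding supremum for the stationary equation. The proof glues pieces of different time slices into one elliptic solution. For operators that are only Lipschitz, we prove twice differentiability at every time outside a set of positive codimension.
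\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and statement}

This paper concerns the singular set of a viscosity solution of
\begin{equation}\label{par}
\partial_tu+F(D^2u)=g\quad\text{in an open set }\Omega\subseteq\R^d\times\R ,
\end{equation}
where $F$ is uniformly elliptic and $g\in C^{0,\alpha}_\loc(\Omega)$ for some $0<\alpha<1$. No convexity is assumed, so singularities do occur \cite{NTV}. Let $\Sigma=\Sigma(u)$ be the set of points $(x,t)$ such that $u(\cdot,t)$ has no second-order Taylor expansion at $x$, and let $\Sigma_t:=\{x:(x,t)\in\Sigma\}$. When $F$ is $C^1$ this is the usual singular set: it is closed in $\Omega$, and $u$ is a classical solution outside it (Lemma~\ref{criterion}). We define $\Sigma(w)$ in the same way for a solution of
\begin{equation}\label{ell}
F(D^2w)=f\quad\text{in an open subset of }\R^d .
\end{equation}

Armstrong, Silvestre and Smart \cite{ASS} proved that $\dH\Sigma(w)\le d-\eps$ when $f=0$ and $DF$ is uniformly continuous. Dos Prazeres and Teixeira \cite{dPT} allowed $f$ to be Lipschitz. Guti\'errez and Huang \cite{GH} treated continuous $f\in W^{1,d}$, with a weaker notion of regular point, and showed for H\"older $f$ that the singular set is Lebesgue null. For $f=0$, Chu \cite{Chu} bounded $\dH\Sigma(w)$ without any differentiability of $F$.

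In the parabolic case, Daniel \cite{Dan} proved, for $g=0$ and $DF$ uniformly continuous, that
\begin{equation}\label{daniel}
\dP\Sigma\le d+2-\eps_p\qquad\text{and}\qquad\dH\Sigma\le d+1-\tfrac12\eps_p .
\end{equation}
Here $\dP$ and $\dH$ are the parabolic and Euclidean Hausdorff dimensions, and $\eps_p$ is the exponent of the parabolic $W^{2,\eps}$ estimate (Proposition~\ref{w2}). These bounds say nothing about a given time, since a whole hyperplane $\{t=t_0\}$ satisfies both. One can combine \cite{CK} with \cite{GH} to see that each $\Sigma_t$ is null, but we know of no earlier bound on its dimension.

Our first result gives such a bound, with the elliptic exponent. The hypotheses \ref{f1} (uniform ellipticity) and \ref{f2} (uniform continuity of $DF$) are written out in Section~\ref{hyp}. For a function $v$ on $B_1\subseteq\R^d$, set
\[
\Psi(v)(x):=\inf\big\{A\ge0:\ |v(y)-P(y)|\le A|y-x|^3\text{ in }B_{3/4}\text{ for some quadratic }P\big\}.
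\]
We call $\eps\in(0,d]$ \emph{admissible} if the elliptic $W^{3,\eps}$ estimate holds. That is, there is $C$ such that
\begin{equation}\label{adm}
\big|\{x\in B_{1/2}:\Psi(v)(x)>\kappa\}\big|\le C\kappa^{-\eps}\quad\text{for all }\kappa>0
\end{equation}
whenever $G$ satisfies \ref{f1}, $G(0)=0$, and $v$ solves $G(D^2v)=0$ in $B_1$ with $|v|\le1$.

By \cite[Lemma 5.2]{ASS} and its proof, every exponent of the elliptic $W^{2,\eps}$ estimate is admissible. This includes $\eps_p$. By \cite{NT}, it also includes $c_d(\lambda/\Lambda)^{d-1}$ for $d\ge3$, with $c_d>0$ a dimensional constant.

\begin{theorem}\label{main}
Let $F$ satisfy \ref{f1} and \ref{f2}, let $\eps$ be admissible, and let $u\in C(\Omega)$ be a viscosity solution of \eqref{par}. Then $\Sigma$ is closed in $\Omega$, $u\in C^{2,\alpha}_\loc(\Omega\setminus\Sigma)$, and
\[
\dH\Sigma_t\le d-\eps\quad\text{for every }t,\qquad\qquad\dP\Sigma\le d+2-\eps .
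\]
More precisely, for each compact $V\subseteq\Omega$ and $0<q<\eps$ there is $C$ such that, for all $t_0\in\R$ and $0<r\le1$, the set
\[
\{x:(x,t)\in\Sigma\cap V\text{ for some }t\text{ with }|t-t_0|\le r^2\}
\]
can be covered by $Cr^{q-d}$ balls of radius $r$.
\end{theorem}

The codimension does not deteriorate as $\alpha\to0$. Applied to stationary solutions, the theorem extends the bound of \cite{ASS} to every H\"older right-hand side, with the same exponent.

It is natural to ask for the best possible bound, and whether time dependence can make it worse. The next theorem answers this operator by operator. With the convention $\dim\emptyset=-\infty$, let
\begin{align*}
\sigma(F)&:=\sup\{\dH\Sigma(w):\ w\text{ solves \eqref{ell} with }f\in C^{0,\gamma}_\loc\text{ for some }\gamma>0\},\\
\sigma_0(F)&:=\sup\{\dH\Sigma(w):\ w\in C^{1,1}_\loc\text{ solves \eqref{ell} with }f\text{ constant}\}.
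\end{align*}

\begin{theorem}[Optimal bounds]\label{opt}
Let $F$ be $C^1$ and satisfy \ref{f1}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item As $u$ ranges over all solutions of \eqref{par}, for all $\Omega$, $\alpha$ and $g$,
\[
\sup_{u,\,t}\dH\Sigma_t(u)=\sigma(F)\qquad\text{and}\qquad\sup_u\dP\Sigma(u)=\sigma(F)+2 .
\]
\item As $u$ ranges over those solutions for which $D^2u$ is locally bounded, the two suprema equal $\sigma_0(F)$ and $\sigma_0(F)+2$. They do not change if one also requires $g=0$.
\end{enumerate}
\end{theorem}

The main point is the second identity in (i). It does not follow from the first, because a set whose slices are single points can have parabolic dimension larger than two.

Our last result removes \ref{f2}. For $g=0$ it also doubles the Euclidean codimension in \eqref{daniel}.

\begin{theorem}\label{lip}
Let $F$ satisfy only \ref{f1}, let $\eps$ be admissible, and let $u$ solve \eqref{par}.
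\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $t$ we have $\dH\Sigma_t\le d-\beta\eps$, where $\beta=\beta(\alpha,d,\lambda,\Lambda)>0$ is the exponent of Proposition~\ref{time}.
\item If $g=0$, then $\dH\Sigma\le d+1-\eps_p$.
\end{enumerate}
If $F$ is $C^1$, then moreover $\Sigma$ is closed in $\Omega$ and $u\in C^{2,\alpha}_\loc(\Omega\setminus\Sigma)$.
\end{theorem}

The last sentence fails for Lipschitz $F$ when $d\ge5$. In Chu's examples \cite{Chu}, the set of points with no $C^2$ neighborhood can have positive measure.

Three questions remain open. We do not compute the number $\sigma(F)$. We do not determine the optimal Euclidean dimension. And for $g=0$ with unbounded Hessians, we do not know whether $\sigma(F)$ can be replaced by a supremum over constant $f$.

The proofs start from the H\"older estimate for $\partial_tu$ of Chang-Lara and Kriventsov \cite{CK}. It makes each time slice a solution of \eqref{ell} with H\"older $f$, a point of view already used in \cite{And,Sil}. This equation cannot be differentiated, so the method of \cite{ASS,Dan} does not apply to it directly. Instead, in the spirit of Caffarelli's perturbation method \cite{CC}, we use \eqref{adm} on one block of scales at a time. We keep only the cubes on which the solution has never been flat. On those cubes the error due to $f$ is negligible, and this is why $\alpha$ does not affect the exponent.

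For Theorem~\ref{opt}, we find inside $\Sigma$ the graph of a function $t=T(x)$ over a large Cantor set. A Whitney-type extension result for \eqref{ell} then glues the slices $u(\cdot,T(x))$ into a single elliptic solution, which is singular on that Cantor set.

\medskip
\textbf{Structure of the article:} Section~\ref{s2} contains the preliminary results and derives Theorem~\ref{main} from a counting estimate for \eqref{ell}. That estimate is proved in Section~\ref{s3}. Theorems~\ref{opt} and~\ref{lip} are proved in Sections~\ref{s4} and~\ref{s5}.

\section{Preliminaries and proof of partial regularity at every time}\label{s2}

\subsection{Hypotheses and notation}\label{hyp}

Fix $0<\lambda\le\Lambda$. For a symmetric matrix $M$, let $\mathcal P^+(M)$ and $\mathcal P^-(M)$ be the supremum and the infimum of $-\operatorname{tr}(AM)$ over $\lambda\Id\le A\le\Lambda\Id$. The hypotheses are those of \cite{ASS,Dan}:
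\begin{enumerate}[label=(F\arabic*)]
\item\label{f1} $\mathcal P^-(M-N)\le F(M)-F(N)\le\mathcal P^+(M-N)$ for all $M,N$.
\item\label{f2} $F$ is $C^1$, and $DF$ has a modulus of continuity $\omega$ on the whole space of symmetric matrices.
\end{enumerate}
A constant is \emph{universal} if it depends only on $d,\lambda,\Lambda$. Solutions are continuous viscosity solutions. Since $F$ is nonincreasing, a subsolution of \eqref{ell} satisfies $F(D^2\varphi)\le f$ wherever $\varphi$ touches it from above.

We put $Q_r(x,t):=B_r(x)\times(t-r^2,t)$ and $Q_r:=Q_r(0,0)$. H\"older spaces in space-time, and $\dP$, refer to the metric $|x-y|+|t-s|^{1/2}$. We write $u\in C^{2,\alpha}$ when $D^2u,\partial_tu\in C^{0,\alpha}$. A \emph{quadratic} is a polynomial in $x$ of degree at most two.

Let $\I:=[0,1]^d$, and let $\D_k$ be the family of closed dyadic subcubes of $\I$ of side $2^{-k}$. A cube $I$ has side $\ell(I)$ and center $x_I$, and $B_I$ is the ball of center $x_I$ and radius $4\sqrt d\,\ell(I)$. For a function $w$ on $B_\I$, we measure flatness by
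\[
h(I):=\ell(I)^{-2}\min_{P\text{ quadratic}}\ \sup_{B_I}|w-P| .
\]

We use the standard theory of \eqref{ell} under \ref{f1} with continuous $f$, for which see \cite{CIL,CC}. It provides the comparison principle, solvability of the Dirichlet problem in balls, stability, interior Lipschitz estimates, and equicontinuity up to the boundary.

\subsection{Preliminaries}

\begin{prop}[{\cite{LW}, \cite[Theorem 1.1]{CK}}]\label{time}
There is a universal $\bar\alpha\in(0,1)$ with the following property. Let $F$ satisfy \ref{f1}, let $u$ solve \eqref{par}, and let $0<\beta\le\alpha$ with $\beta<\bar\alpha$. Then $Du$ exists and is continuous, and $\partial_tu$ exists everywhere and belongs to $C^{0,\beta}_\loc(\Omega)$.
\end{prop}

We fix $\beta:=\min\{\alpha,\bar\alpha/2\}$. Our statements are local, and the dilations $u\mapsto r^{-2}u(x_0+rx,t_0+r^2t)$ preserve $F$. It therefore suffices to study $\Sigma\cap(\I\times[0,1])$ in the following \emph{normalized setting}:
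\begin{itemize}
\item $\Omega$ contains the closure of $W:=B_{8\sqrt d}\times(-64d,64d)$;
\item on $W$, a number $L\ge1$ bounds $|u|$, $|Du|$, $|\partial_tu|$, the $C^{0,\alpha}$ seminorm of $g$, and the $C^{0,\beta}$ seminorms of $\partial_tu$ and $g-\partial_tu$.
\end{itemize}

\begin{lemma}\label{slice}
For every $t_0$, the function $u(\cdot,t_0)$ solves \eqref{ell} with $f=(g-\partial_tu)(\cdot,t_0)$.
\end{lemma}

\begin{proof}
Suppose $u(\cdot,t_0)-\varphi$ has a strict local maximum at $x_0$. For large $j$, the function $u-\varphi-j(t-t_0)^2$ has a local maximum at a point $(x_j,t_j)\to(x_0,t_0)$. At that point $2j(t_j-t_0)=\partial_tu(x_j,t_j)$, so $F(D^2\varphi(x_j))\le(g-\partial_tu)(x_j,t_j)$. Let $j\to\infty$. Minima are treated in the same way.
\end{proof}

The next lemma is the regularity of flat solutions, which goes back to Savin \cite{Sav}. Parabolic versions are in \cite{YW,dSdP}. We give the compactness proof, following \cite{ASS}, in the form that we need.

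\begin{lemma}\label{flat}
Let $G\in C^1$ satisfy \ref{f1} and $G(0)=0$, and let $DG$ have modulus $\omega$ on $\{|M|\le1\}$. There is $\delta_0=\delta_0(d,\lambda,\Lambda,\omega,\alpha)>0$ such that, if
\[
\partial_tv+G(D^2v)=k\ \text{ in }Q_1,\qquad\sup_{Q_1}|v|\le\delta_0,\qquad\|k\|_{C^{0,\alpha}(Q_1)}\le\delta_0,
\]
then $v\in C^{2,\alpha}(Q_{1/2})$.
\end{lemma}

\begin{proof}
In this proof a polynomial is the sum of a quadratic and a multiple of $t$. Write $G_{M,a}(N):=a^{-1}(G(M+aN)-G(M))$.

\step1 We claim that there are $C_0\ge1$, $\theta\in(0,\frac12)$ and $\eta>0$ with the following property. Suppose $|M|\le\frac12$, $0<a\le\eta$, $|z|\le1$, and $\partial_tz+G_{M,a}(D^2z)=k'$ in $Q_1$ with $|k'|\le\eta$. Then some polynomial $P$ with coefficients bounded by $C_0$ satisfies
\[
\partial_tP+G_{M,a}(D^2P)=0\qquad\text{and}\qquad|z-P|\le\theta^{2+\alpha}\ \text{ in }Q_\theta .
\]
Consider a sequence of such data, with $G$ allowed to vary and $\eta\to0$. Along a subsequence, the operators $G_{M,a}$ converge locally uniformly to $N\mapsto-\operatorname{tr}(AN)$ with $\lambda\Id\le A\le\Lambda\Id$. By the Krylov--Safonov estimate and stability, the functions converge uniformly in $Q_{3/4}$ to a solution $z_\infty$ of $\partial_tz_\infty=\operatorname{tr}(AD^2z_\infty)$.

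The Taylor polynomial of $z_\infty$ at the origin has universally bounded coefficients, and it is within $C\theta^3$ of $z_\infty$ in $Q_\theta$, with $C$ universal. Choose $\theta$ so that $C\theta^3\le\frac12\theta^{2+\alpha}$. After a change of $o(1)$ in its coefficient of $t$, this polynomial serves for all late members of the subsequence. The claim follows by contradiction.

\step2 Choose $a_0\le\eta$ with $C_0a_0/(1-\theta^\alpha)\le\frac12$, and put $\delta_0:=a_0\min\{\frac18,\frac\eta2\}$. Fix $(x_0,t_0)\in Q_{1/2}$, and let $r_j:=\theta^j/2$ and $a_j:=a_0\theta^{j\alpha}$. We construct polynomials $P_j$ with
\[
\partial_tP_j+G(D^2P_j)=k(x_0,t_0),\quad|D^2P_j|\le C_0\sum_{i<j}a_i,\quad|v-P_j|\le a_jr_j^2\ \text{ in }Q_{r_j}(x_0,t_0).
\]
Start with $P_0:=k(x_0,t_0)(t-t_0)$. Given $P_j$, apply Step 1 with $M=D^2P_j$, $a=a_j$ and
\[
z(y,s)=(a_jr_j^2)^{-1}(v-P_j)(x_0+r_jy,t_0+r_j^2s).
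\]
The right-hand side is $(k-k(x_0,t_0))/a_j$, which is bounded by $\eta$. Scaling back gives $P_{j+1}$.

The $P_j$ converge to a polynomial that is within $Cr^{2+\alpha}$ of $v$ in $Q_r(x_0,t_0)$ for all $r\le\frac12$. The constant is independent of $(x_0,t_0)$. Comparing the polynomials attached to two nearby points gives $v\in C^{2,\alpha}(Q_{1/2})$.
\end{proof}

By Proposition~\ref{time}, flatness at a single time is enough.

\begin{lemma}\label{criterion}
Let $F\in C^1$ satisfy \ref{f1}, and assume the normalized setting. For each $R>0$ there are $\delta,r_0\in(0,1)$ with the following property. Suppose $(x_0,t_0)\in\I\times[0,1]$, $0<r\le r_0$, and a quadratic $P$ satisfies
\[
|D^2P|\le R\qquad\text{and}\qquad|u(\cdot,t_0)-P|\le\delta r^2\ \text{ in }B_r(x_0).
\]
Then $u\in C^{2,\alpha}\big(B_{r/2}(x_0)\times(t_0-r^2/8,\,t_0+r^2/8)\big)$. Under \ref{f2}, $\delta$ and $r_0$ do not depend on $R$.

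Consequently, whenever $F\in C^1$ satisfies \ref{f1}, the set $\Sigma$ is closed in $\Omega$ and $u\in C^{2,\alpha}_\loc(\Omega\setminus\Sigma)$.
\end{lemma}

\begin{proof}
Let $M:=D^2P$ and $b:=\partial_tu(x_0,t_0)$. The function $u(\cdot,t_0)-P-3\delta|\cdot-x_0|^2$ has an interior maximum in $B_r(x_0)$, and $u(\cdot,t_0)-P+3\delta|\cdot-x_0|^2$ has an interior minimum. Lemma~\ref{slice} and \ref{f1} therefore give
\[
|F(M)+b-g(x_0,t_0)|\le C\delta+Lr^\beta .
\]
For $(y,s)\in Q_1$, write $(x,t)=(x_0+ry,\,t_0+r^2/8+r^2s)$ and set
\[
v(y,s):=r^{-2}\big(u(x,t)-P(x)-b(t-t_0)\big),\qquad k(y,s):=g(x,t)-b-F(M).
\]
Then $\partial_sv+G(D^2v)=k$ with $G(N):=F(M+N)-F(M)$, and
\[
\sup_{Q_1}|v|+\|k\|_{C^{0,\alpha}(Q_1)}\le C(\delta+Lr^\beta).
\]
The modulus of $DG$ on the unit ball is bounded by that of $DF$ on the ball of radius $R+1$, and by $\omega$ under \ref{f2}. So Lemma~\ref{flat} applies when $\delta$ and $r_0$ are small.

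At a point outside $\Sigma$, the hypothesis holds for small $r$ with $P$ the Taylor polynomial. This gives the last assertion.
\end{proof}

The last assertion of the lemma also applies to \eqref{ell}, by regarding $w$ as a stationary solution of \eqref{par}. The remaining ingredient is proved in Section~\ref{s3}.

\begin{prop}[Counting estimate]\label{count}
Let $F$ satisfy \ref{f1}, let $\eps$ be admissible, and let $0<q<\eps$ and $0<\beta<1$. Suppose $w\in C(\overline B_\I)$ solves $F(D^2w)=f$ in $B_\I$, with $|w|\le L$ and $[f]_{C^{0,\beta}}\le L$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Given $\delta>0$ and $k\ge k_0\ge0$, let $\mathcal S_k$ be the family of $I\in\D_k$ such that $h(J)>\delta$ for every dyadic $J\supseteq I$ with $\ell(J)\le2^{-k_0}$. Then $\#\mathcal S_k\le C2^{k(d-q)}$.
\item For all $k\ge0$ we have $\sum_{I\in\D_k}h(I)^q\le C2^{k(d-\beta q)}$.
\end{enumerate}
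The constants depend only on $d,\lambda,\Lambda,\eps,q,\beta,L$ and, in \textup{(i)}, on $\delta$ and $k_0$.
\end{prop}

\subsection{Proof of Theorem~\ref{main}}

We work in the normalized setting. Take $\delta$ and $r_0$ from Lemma~\ref{criterion}, and choose $k_0$ with $4\sqrt d\,2^{-k_0}\le r_0$. Fix $t_0\in[0,1]$. By Lemma~\ref{slice}, Proposition~\ref{count} applies to $w:=u(\cdot,t_0)$, with constants independent of $t_0$.

Let $k\ge k_0$, and suppose $(x,t)\in\Sigma$ with $x\in I\in\D_k$ and $|t-t_0|\le4^{-k}$. We claim that $I\in\mathcal S_k$. If not, then $h(J)\le\delta$ for some dyadic $J\supseteq I$ with $\ell(J)\le2^{-k_0}$. Apply Lemma~\ref{criterion} at $(x_J,t_0)$ with $r=4\sqrt d\,\ell(J)$. Since $|x-x_J|<r/2$ and $|t-t_0|\le\ell(J)^2<r^2/8$, it shows that $u$ is $C^{2,\alpha}$ near $(x,t)$. This is a contradiction.

Hence the points of $\Sigma\cap(\I\times[t_0-4^{-k},t_0+4^{-k}])$ lie above at most $C2^{k(d-q)}$ cubes of $\D_k$. Covering $V$ by finitely many normalized boxes gives the quantitative statement. It implies $\dH\Sigma_t\le d-q$ for every $t$. Summing over $O(r^{-2})$ time intervals of length $r^2$ gives $\dP\Sigma\le d+2-q$. Finally, let $q\uparrow\eps$. \qed

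\section{Elliptic counting estimate}\label{s3}

We keep the hypotheses of Proposition~\ref{count}. The following lemma controls one block of $n$ scales.

\begin{lemma}\label{block}
There is $C_1=C_1(d,\lambda,\Lambda,\eps,q)$ such that, for all $k\ge0$, $n\ge1$ and $I\in\D_k$,
\[
\sum_{J\in\D_{k+n},\,J\subseteq I}h(J)^q\le C_12^{n(d-q)}h(I)^q+C_12^{n(d+2q)}\big(L2^{-k\beta}\big)^q .
\]
\end{lemma}

\begin{proof}
Let $\ell:=\ell(I)$ and $\rho:=4\sqrt d\,\ell$. Let $v$ solve $F(D^2v)=f(x_I)$ in $B_I$ with $v=w$ on $\partial B_I$. Comparing $w$ with $v\pm\frac{L\rho^\beta}{2d\lambda}(\rho^2-|x-x_I|^2)$ gives
\begin{equation}\label{repl}
|w-v|\le CL\ell^{2+\beta}\quad\text{in }B_I .
\end{equation}
So there is a quadratic $P$ with $\sup_{B_I}|v-P|\le m:=\ell^2h(I)+CL\ell^{2+\beta}$.

The function $\tilde v(y):=m^{-1}(v-P)(x_I+\rho y)$ satisfies $|\tilde v|\le1$ and solves $\tilde G(D^2\tilde v)=0$ in $B_1$, for an operator $\tilde G$ satisfying \ref{f1}. Touching $\tilde v$ with vertical translates of $\pm3|y|^2$ shows that $\tilde G(6\Id)\le0\le\tilde G(-6\Id)$. Hence $\tilde G(a\Id)=0$ for some $|a|\le6$. We may thus apply \eqref{adm} to $\frac14(\tilde v-\frac a2|y|^2)$. Since $q<\eps$, we obtain
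\begin{equation}\label{moment}
\int_{B_{1/2}}\Psi(\tilde v)^q\,dy\le C .
\end{equation}

Let $J\in\D_{k+n}$ with $J\subseteq I$. In the variable $y$, the cube $J$ becomes a cube $\tilde J\subseteq B_{1/2}$ of volume $c2^{-nd}$. The ball $B_J$ becomes a concentric ball of radius $2^{-n}$ contained in $B_{3/4}$. For each $y\in\tilde J$, the function $\tilde v$ is within $8\cdot2^{-3n}\Psi(\tilde v)(y)$ of a quadratic on that ball. Together with \eqref{repl}, this gives
\[
h(J)\le8\cdot2^{-n}m\ell^{-2}\inf_{\tilde J}\Psi(\tilde v)+C4^nL\ell^\beta .
\]
Raise this to the power $q$ and sum over the $2^{nd}$ cubes $J$. By \eqref{moment}, we have $\sum_J\inf_{\tilde J}\Psi(\tilde v)^q\le C2^{nd}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
For (i), fix $q<q'<\eps$ and use Lemma~\ref{block} with exponent $q'$. Choose $n$ so that $2C_12^{-nq'}\le2^{-nq}$. Then choose $k_1\ge k_0$ so that $L2^{-k_1\beta}\le2^{-3n}\delta$.

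If $k\ge k_1$ and $I\in\mathcal S_k$, then $h(I)>\delta$, so the second term in Lemma~\ref{block} is at most the first. Every cube of $\mathcal S_{k+n}$ lies in a cube of $\mathcal S_k$. The sums $S_k:=\sum_{I\in\mathcal S_k}h(I)^{q'}$ therefore satisfy
\[
S_{k+n}\le2C_12^{n(d-q')}S_k\le2^{n(d-q)}S_k\qquad(k\ge k_1).
\]
For $k\le k_1+n$ we have $S_k\le C$, because $h(I)\le4^kL$. Hence $\delta^{q'}\#\mathcal S_k\le S_k\le C2^{k(d-q)}$.

For (ii), put $T_k:=2^{-k(d-\beta q)}\sum_{I\in\D_k}h(I)^q$. Since $\beta<1$, we can choose $n$ with $C_12^{-n(1-\beta)q}\le\frac12$. Lemma~\ref{block} then gives $T_{k+n}\le\frac12T_k+C$, so $(T_k)$ is bounded.
\end{proof}

\section{Proof of Theorem~\ref{opt}}\label{s4}

We first prove an extension result in which the jets of Whitney's theorem are replaced by solutions. It combines envelopes of McShane--Whitney type with the penalization familiar from double obstacle problems.

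\begin{prop}[Gluing]\label{glue}
Let $F$ satisfy \ref{f1}, let $B$ be an open ball, and let $K\subseteq B$ be compact and nonempty. Let $0<\beta<1$ and $L\ge1$. For each $a\in K$, let $u_a$ be an $L$-Lipschitz function on $\overline B$ that solves $F(D^2u_a)=f_a$ in $B$. Suppose that, for $a,b\in K$ and $z,z'\in\overline B$,
\begin{align}
|u_a(z)-u_b(z)|&\le L|a-b|^2\big(|z-a|+|z-b|\big)^\beta,\label{g1}\\
|f_a(z)-f_b(z')|&\le L\big(|z-z'|+|a-b|\big)^\beta.\label{g2}
\end{align}
Then there are $f\in C^{0,\beta/4}_\loc(B)$ and a solution $w$ of $F(D^2w)=f$ in $B$ such that
\begin{equation}\label{g3}
|w(z)-u_a(z)|\le8L|z-a|^{2+\beta}\quad\text{for all }a\in K,\ z\in B .
\end{equation}
\end{prop}

\begin{proof}
Let $p:=2+\beta$ and $\rho(z):=\operatorname{dist}(z,K)$. By \eqref{g2}, the map $a\mapsto f_a(a)$ is $\beta$-H\"older on $K$. Extend it to $f_0\in C^{0,\beta}(\overline B)$. Then $|f_a(z)-f_0(z)|\le C|z-a|^\beta$.

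\step1 We construct two barriers. By \eqref{g1}, $u_a(z)$ is continuous in $a$, and
\begin{equation}\label{g4}
|u_a(z)-u_b(z)|\le4L\big(|z-a|^p+|z-b|^p\big).
\end{equation}
Define the Lipschitz functions
\[
\psi^-(z):=\max_{a\in K}\big(u_a(z)-8L|z-a|^p\big),\qquad\psi^+(z):=\min_{a\in K}\big(u_a(z)+8L|z-a|^p\big).
\]
By \eqref{g4}, $\psi^+-\psi^-\ge8L\rho^p\ge2\rho^p$.

Let $a$ attain the maximum in $\psi^-(z)$, and let $b\in K$ be nearest to $z$. Then
\[
u_b(z)-8L\rho(z)^p\le u_a(z)-8L|z-a|^p\le u_b(z)+4L\rho(z)^p-4L|z-a|^p ,
\]
so $|z-a|\le2\rho(z)$. If $\varphi$ touches $\psi^-$ from above at $z$, then the $C^2$ function $\varphi+8L|\cdot-a|^p$ touches $u_a$ from above at $z$. Hence $F(D^2\varphi(z))\le f_a(z)+C|z-a|^\beta$. The same argument applies to $\psi^+$. For some constant $C_2$ we thus have, in the viscosity sense in $B$,
\begin{equation}\label{g5}
F(D^2\psi^-)\le f_0+C_2\rho^\beta,\qquad F(D^2\psi^+)\ge f_0-C_2\rho^\beta .
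\end{equation}

\step2 We solve a penalized equation. Put $\psi:=\frac12(\psi^++\psi^-)$. For $z\in\overline B\setminus K$ and $\xi\in\R$, let
\[
H(z,\xi):=f_0(z)+C_2\max\Big\{-\rho(z)^\beta,\ \min\Big\{\rho(z)^\beta,\ \frac{\psi(z)-\xi}{\rho(z)^2}\Big\}\Big\},
\]
and let $H(z,\xi):=f_0(z)$ for $z\in K$. Then $H$ is bounded and continuous on $\overline B\times\R$.

To $v\in C(\overline B)$, associate the solution of $F(D^2w)=H(z,v(z))$ in $B$ with $w=\psi$ on $\partial B$. This map of $C(\overline B)$ into itself is continuous, by the comparison principle. Its range is precompact, by \cite[Proposition 4.14]{CC}. Schauder's theorem gives a fixed point $w$. It solves $F(D^2w)=f$ with $f(z):=H(z,w(z))$.

In the open set $U:=\{z\in B:w<\psi^-\}$ we have $\psi-w\ge\rho^p$, and so $f=f_0+C_2\rho^\beta$ there. Also $w=\psi^-$ on $\partial U$. By \eqref{g5} and comparison, $U$ is empty. In the same way $w\le\psi^+$. The inequalities $\psi^-\le w\le\psi^+$ imply \eqref{g3}.

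\step3 It remains to check that $f-f_0$ is H\"older continuous. Let $z,z'$ lie in a compact subset of $B$, with $\tau:=|z-z'|\le1$. If $\min\{\rho(z),\rho(z')\}\le\tau^{1/4}$, then $|f-f_0|\le C_2\rho^\beta\le C\tau^{\beta/4}$ at both points.

Otherwise, we use that $\psi-w$ is locally Lipschitz. The values of $(\psi-w)/\rho^2$ at the two points then differ by at most $C\tau\cdot\tau^{-3/4}$, and those of $\rho^\beta$ by at most $\tau^\beta$. In both cases the increment of $f-f_0$ is at most $C\tau^{\beta/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}\,\textup{(i)}]
If $w$ solves \eqref{ell}, then $u(x,t):=w(x)$ solves \eqref{par} with $g=f$, and $\Sigma(u)=\Sigma(w)\times\R$. The product of a Frostman measure on $\Sigma(w)$ with $dt$ shows that $\dP\Sigma(u)\ge\dH\Sigma(w)+2$; see \cite{Mat}. This gives both lower bounds. The bound $\dH\Sigma_t\le\sigma(F)$ follows from Lemma~\ref{slice} and Proposition~\ref{time}. In particular, $\Sigma$ is empty if $\sigma(F)=-\infty$.

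It now suffices to prove the following in the normalized setting. If $s>0$ and the compact set $E:=\Sigma\cap(\I\times[0,1])$ has $\dP E>s+2$, then $\sigma(F)\ge s$.

\step1 We select a graph inside $E$. Choose $s'>s$ with $\dP E>s'+2$, and an integer $N\ge2$ with $N^{s'-s}\ge2^d$. Let $\mu(X)$ be the $(s'+2)$-dimensional parabolic Hausdorff content of $X\cap E$. Then $\mu$ is subadditive and $\mu(E)>0$.

A \emph{cell} of generation $k$ is a product $I\times S$. Here $I$ is a closed $N$-adic subcube of $\I$ of side $N^{-k}$, and $S$ is a closed $N^2$-adic subinterval of $[0,1]$ of length $N^{-2k}$. We give the cell the weight
\[
m(I\times S):=2^{dk}N^{2k}\mu(I\times S)\le C2^{dk}N^{-ks'}\le CN^{-ks}.
\]

We select cells inductively, starting with $\I\times[0,1]$. Suppose that $I\times S$, of generation $k$, has been selected.
\begin{itemize}
\item For each of the $N^d$ subcubes $I'$ of $I$, choose one of the $N^2$ subintervals $S'$ of $S$ for which $\mu(I'\times S')$ is largest.
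\item Sort the cubes $I'$ into $2^d$ classes, according to the parities of their positions in the grid. Keep a class for which the sum of the numbers $\mu(I'\times S')$ is largest.
\item The \emph{children} of $I\times S$ are the cells $I'\times S'$ of that class with $\mu(I'\times S')>0$.
\end{itemize}
The cubes of distinct children are at distance at least $N^{-k-1}$. By subadditivity,
\begin{equation}\label{flow}
m(I\times S)\le\sum_{\text{children}}m(I'\times S').
\end{equation}

Let $K$ be the compact set of points that lie in a selected cube of every generation. Each $a\in K$ determines a unique nested sequence of selected cells, which shrinks to a point $(a,T(a))$. Every selected cell meets $E$, so $(a,T(a))\in E$.

Define a probability measure $\nu$ on $K$ by dividing the mass of each selected cube among its children in proportion to their weights. By \eqref{flow} and induction,
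\[
\nu(I)\le\frac{m(I\times S)}{m(\I\times[0,1])}\le CN^{-ks}
\]
for each selected cell $I\times S$ of generation $k$. The mass distribution principle gives $\dH K\ge s$.

\step2 We adjust the slices by constants so that they become compatible. For $a\in K$, let $(x_j,t_j)$ be the center of its cell of generation $j$. For $z\in\overline B_\I$, define
\begin{align*}
\Delta_j^a(z)&:=\big(u(z,t_{j+1})-u(z,t_j)\big)-\big(u(x_j,t_{j+1})-u(x_j,t_j)\big),\\
u_a(z)&:=u(z,t_0)+\sum_{j\ge0}\Delta_j^a(z).
\end{align*}
Here $t_0=\frac12$ for all $a$, and $|t_{j+1}-t_j|\le N^{-2j}$. Since $\partial_tu$ is bounded, the series converges and $u_a-u(\cdot,T(a))$ is constant. So $u_a$ is $L$-Lipschitz, and it solves \eqref{ell} with $f_a:=(g-\partial_tu)(\cdot,T(a))$. The H\"older continuity of $\partial_tu$ gives
\[
|\Delta_j^a(z)|\le LN^{-2j}|z-x_j|^\beta\le CN^{-2j}\big(|z-a|+N^{-j}\big)^\beta .
\]

Let $a\ne b$ in $K$, and let $k$ be the last generation in which they share a cell. Then $N^{-k}\le N|a-b|$ and $|T(a)-T(b)|\le N^{-2k}\le N^2|a-b|^2$. This gives \eqref{g2}, with a larger constant. Moreover $\Delta_j^a=\Delta_j^b$ for $j<k$, so
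\[
|u_a(z)-u_b(z)|\le CN^{-2k}\big(|z-a|+|z-b|+N^{-k}\big)^\beta\le C|a-b|^2\big(|z-a|+|z-b|\big)^\beta .
\]
This is \eqref{g1}.

\step3 Proposition~\ref{glue} now provides a solution $w$ of \eqref{ell} in $B_\I$ with H\"older right-hand side. For each $a\in K$, the difference $w-u(\cdot,T(a))$ is a constant plus $O(|\cdot-a|^{2+\beta})$. Since $(a,T(a))\in\Sigma$, the function $w$ has no second-order expansion at $a$. Thus $K\subseteq\Sigma(w)$, and $\sigma(F)\ge\dH K\ge s$.
\end{proof}

When the Hessian is bounded, a blow-up and covering argument of Federer's type replaces the gluing.

\begin{proof}[Proof of Theorem~\ref{opt}\,\textup{(ii)}]
If $w\in C^{1,1}_\loc$ solves $F(D^2w)=c$, then $w(x)-ct$ solves \eqref{par} with $g=0$. This gives the lower bounds as before. For the upper bounds, assume the normalized setting, with $|D^2u|\le L$ in $W$. Fix $s>\max\{\sigma_0(F),0\}$. In this proof a cell is a set $I\times S$, where $I\in\D_k$ and $S=[i4^{-k},(i+1)4^{-k}]\subseteq[0,1]$ for an integer $i$.

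\step1 We claim that for every sufficiently small cell $I\times S$ there is a finite family $\mathcal G$ of dyadic subcubes of $I$ with
\begin{equation}\label{cover}
\Sigma\cap(I\times S)\subseteq\bigcup_{J\in\mathcal G}J\times S\qquad\text{and}\qquad\sum_{J\in\mathcal G}\ell(J)^s\le\tfrac12\ell(I)^s .
\end{equation}
If $\sigma_0(F)=-\infty$, we claim that $\mathcal G$ can be taken empty.

Suppose this fails for cells $(a_j+\ell_j\I)\times[t_j,t_j+\ell_j^2]$ with $\ell_j\to0$. Set
\[
w_j(y):=\ell_j^{-2}\big(u(a_j+\ell_jy,t_j)-u(a_j,t_j)-\ell_jDu(a_j,t_j)\cdot y\big).
\]
Along a subsequence, $w_j\to w$ locally uniformly in $\R^d$, with $|D^2w|\le L$. By Lemma~\ref{slice} and stability, $F(D^2w)$ is constant. So the compact set $\Sigma(w)\cap\I$ has $s$-dimensional measure zero.

Choose a finite family $\mathcal G_0$ of dyadic cubes with $\sum_{J\in\mathcal G_0}\ell(J)^s\le\frac12$ that covers a relative neighborhood of this set in $\I$. Take $\mathcal G_0$ empty if the set is empty. Then $w$ is $C^2$ near the closure $Y$ of $\I\setminus\bigcup\mathcal G_0$.

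Take $\delta$ from Lemma~\ref{criterion} with $R=L$. Choose $\rho\in(0,1)$ so that, for every $y\in Y$, the function $w$ is within $\delta\rho^2/2$ of its Taylor polynomial at $y$ on $B_\rho(y)$. For $t\in[t_j,t_j+\ell_j^2]$, the difference $u(\cdot,t)-u(\cdot,t_j)$ is within $C\ell_j^{2+\beta}$ of a constant on $B_{\rho\ell_j}(a_j+\ell_jy)$. Hence, for large $j$, Lemma~\ref{criterion} applies with $r=\rho\ell_j$ at all the points $(a_j+\ell_jy,t)$ with $y\in Y$. The rescaled family $\mathcal G_0$ then satisfies \eqref{cover}, a contradiction.

\step2 Each set $J\times S$ in \eqref{cover} is a union of $(\ell(I)/\ell(J))^2$ cells of side $\ell(J)\le\ell(I)/2$. Thus $\Sigma\cap(I\times S)$ is covered by cells for which the sum of the numbers $\ell^{s+2}$ is at most $\frac12\ell(I)^{s+2}$. Iterating gives $\dP\Sigma\le s+2$.

For a fixed $t$, keep for each $J$ just one cell whose time interval contains $t$. The same iteration then gives $\dH\Sigma_t\le s$. Now let $s$ decrease to $\max\{\sigma_0(F),0\}$. If $\sigma_0(F)=-\infty$, Step 1 shows directly that $\Sigma$ is empty.
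\end{proof}

\section{Proof of Theorem~\ref{lip}}\label{s5}

The last sentence of the theorem is contained in Lemma~\ref{criterion}. For the dimension bounds we work in the normalized setting. As in \cite{Chu}, we cover $\Sigma$ by the points that are bad at infinitely many scales. We use two elementary facts.
\begin{enumerate}[label=(\alph*)]
\item Let $\gamma>0$. If, for all large $k$, a function is within $C2^{-k(2+\gamma)}$ of some quadratic on $B_{2^{-k}}(x)$, then these quadratics converge and the function has a second-order expansion at $x$.
\item Let $s\ge0$. If for each $k\ge1$ we mark at most $Ck^22^{ks}$ cubes of side $2^{-k}$, then the set of points lying in infinitely many marked cubes has Hausdorff dimension at most $s$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{lip}\,\textup{(i)}]
Fix $t\in[0,1]$, $0<q<\eps$ and $0<\gamma<\beta$, and let $w:=u(\cdot,t)$. Mark $I\in\D_k$ if $h(I)>2^{-k\gamma}$. By Proposition~\ref{count}\,(ii), at most $C2^{k(d-(\beta-\gamma)q)}$ cubes of $\D_k$ are marked. By (a), each point of $\Sigma_t\cap\I$ lies in infinitely many marked cubes. Apply (b), and let $\gamma\to0$ and $q\to\eps$.
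\end{proof}

For a function $v(x,t)$ and a ball $B$, let $\Theta(v,B)(x,t)$ be the infimum of the $A\ge0$ for which some affine $l$ satisfies $|v(y,t)-l(y)|\le A|y-x|^2$ for all $y\in B$. The following is the part of Daniel's estimate that we need, obtained by applying it to $v$ and $-v$. Theorem~\ref{lip}\,(ii) holds with any exponent for which it is valid.

\begin{prop}[{\cite[Proposition 3.1]{Dan}}]\label{w2}
There are universal $\eps_p\in(0,1]$ and $C$ such that, if $v\in C(Q_1)$, $|v|\le1$ and
\begin{equation}\label{pucci}
\partial_tv+\mathcal P^-(D^2v)\le0\le\partial_tv+\mathcal P^+(D^2v)
\end{equation}
in $Q_1$, then $\big|\{(x,t)\in Q_{1/2}(0,-\frac14):\Theta(v,B_1)(x,t)>\kappa\}\big|\le C\kappa^{-\eps_p}$ for all $\kappa>0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{lip}\,\textup{(ii)}]
To work with Euclidean cubes, we apply Proposition~\ref{w2} to time increments of $u$ as well as to $Du$. Fix $0<q<\eps_p$ and $0<\gamma<1$.

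\step1 We choose a time grid. For $j\ge1$, let $\tau_j:=2^{-j}$ and
\[
v_j(x,t):=\tau_j^{-1}\big(u(x,t)-u(x,t-\tau_j)\big).
\]
Since $g=0$, differences of translates of $u$ satisfy \eqref{pucci}; see \cite{LW}. So the functions $v_j$ and $\partial_{x_i}u$ satisfy \eqref{pucci} in $Q_{6\sqrt d}(0,12d)$, and they are bounded there by $L$. Set
\[
\Xi_j:=\Theta(v_j,B_{6\sqrt d})+\sum_{i=1}^d\Theta(\partial_{x_i}u,B_{6\sqrt d}),\qquad e_j(t):=\int_\I\Xi_j(x,t)^q\,dx .
\]
After rescaling, Proposition~\ref{w2} gives $\int_{-1}^1e_j\,dt\le C$, uniformly in $j$.

For $\theta\in(0,1)$, let $\mathcal T_j:=(\theta+\tau_j\mathbb Z)\cap[-1,1]$. The average over $\theta$ of $\tau_j\sum_{s\in\mathcal T_j}e_j(s)$ equals $\int_{-1}^1e_j\,dt$. Summing with weights $j^{-2}$, we find one $\theta$ such that
\begin{equation}\label{grid}
\sum_{s\in\mathcal T_j}e_j(s)\le Cj^2\tau_j^{-1}\quad\text{for all }j\ge1 .
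\end{equation}
For $I\in\D_j$ and $s\in\mathcal T_j$, mark the cube $I\times[s,s+\tau_j]$ if $\Xi_j(\cdot,s)>\tau_j^{\gamma-1}$ throughout $I$. By \eqref{grid}, at most $Cj^22^{j(d+1-(1-\gamma)q)}$ cubes of side $\tau_j$ are marked.

\step2 Suppose that $(x,t)\in\I\times[0,1]$ lies in only finitely many marked cubes. We show that $(x,t)\notin\Sigma$. Let $t_j$ be the largest element of $\mathcal T_j$ not exceeding $t$, so that $t_j-t_{j-1}\in\{0,\tau_j\}$. For all large $j$ there is $y_j$ with $|y_j-x|\le\sqrt d\,\tau_j$ and $\Xi_j(y_j,t_j)\le\tau_j^{\gamma-1}$. For large $k$, write
\[
u(\cdot,t)=u(\cdot,t_k)+\sum_{j>k}(t_j-t_{j-1})\,v_j(\cdot,t_j).
\]
On $B_{\tau_k}(x)$, the $j$th term of the series is within $C\tau_j^\gamma\tau_k^2$ of an affine function. So the whole series is within $C\tau_k^{2+\gamma}$ of an affine function there.

Next, $Du(y,t_k)$ is within $C\tau_k^{\gamma-1}|y-y_k|^2$ of an affine map of $y$. Integrating along segments from $y_k$, we see that $u(\cdot,t_k)$ is within $C\tau_k^{2+\gamma}$ of a quadratic on $B_{\tau_k}(x)$. By (a), $(x,t)\notin\Sigma$.

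Fact (b) now gives $\dH(\Sigma\cap(\I\times[0,1]))\le d+1-(1-\gamma)q$. Letting $\gamma\to0$ and $q\to\eps_p$ completes the proof.
\end{proof}

\end{document}
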